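\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\HY}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RE}{\bigstar}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Randomized Urysohn inequalities: Laplace transform order and the failure of stochastic dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_1(K)$ be the measure of the hyperplanes that meet a set $K$ in spherical, Euclidean or hyperbolic space. Hack and Pivovarov proved that the mean of $U_1$ on the convex hull of independent random points is smallest for uniform distributions on concentric balls. We show that the comparison holds in the Laplace transform order, hence for all moments of order at most one. We also remove their support hypothesis on the sphere and determine the cases of equality. In Euclidean space the comparison extends to full stochastic dominance and to the other quermassintegrals. We disprove the first extension in hyperbolic $3$-space, and the second in every hyperbolic space.
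\end{abstract}

\section{Introduction}

Many isoperimetric inequalities for convex bodies are limits of inequalities for random polytopes. For a compact set $K\subseteq\R^n$ of positive volume, let $[K]_N$ be the convex hull of $N$ independent uniform points in $K$, and let $B_K$ be a ball with the same volume as $K$. Groemer \cite{Groemer} proved that, among convex bodies of given volume, balls minimize the expected volume of $[K]_N$. The work of Paouris and Pivovarov \cite{PP12,PP17} gives much more. For each intrinsic volume $V_j$, $1\le j\le n$, there is \emph{stochastic dominance},
\begin{equation}\label{eq:dom}
 \PR\big(V_j([K]_N)>t\big)\ \ge\ \PR\big(V_j([B_K]_N)>t\big)\qquad\text{for all } t>0,
\end{equation}
and the points may even have different bounded densities. For $j=1$ and $N\to\infty$, this becomes Urysohn's inequality between mean width and volume.

Now let $\M^n$ be one of $\SP^n$, $\R^n$, $\HY^n$, with volume $\lambda_n$. The role of $V_j(K)$ is taken by the invariant measure $U_j(K)$ of the set of $(n-j)$-dimensional totally geodesic subspaces that meet $K$. Gao, Hug and Schneider \cite{GHS} proved that balls minimize $U_1$ among convex bodies of given volume. Their theorem has since been complemented by stability estimates \cite{HR} and extended to measurable subsets of projective space \cite{IGPBF}. The corresponding inequalities for all $U_j$ were obtained recently by Luo, Wei and Zhou \cite{LWZ} on the sphere and by Wei and Zhang \cite{WZ} in hyperbolic space.

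Much less is known about random polytopes in these spaces. Write $[X]=\conv\{X_1,\dots,X_N\}$. Hack and Pivovarov \cite[Theorem 1.1]{HP} showed that
\begin{equation}\label{eq:HP}
 \E\, U_1([X])\ \ge\ \E\, U_1([Z]).
\end{equation}
Here the $X_i$ are independent with bounded densities $f_i$, and the $Z_i$ are independent and uniform on concentric balls $B_i$ with $\lambda_n(B_i)=1/\|f_i\|_\infty$. On the sphere, each $f_i$ is assumed to be supported in an open hemisphere, although this is not needed for indicator functions. We know of no later improvement of \eqref{eq:HP}.

In this paper we ask how much of \eqref{eq:dom} survives in curved space. Recall that a function on $(0,\infty)$ is \emph{completely monotone} if its $k$-th derivative has the sign of $(-1)^k$, or vanishes, for every $k\ge0$. We write $f^\RE$ for the symmetric decreasing rearrangement of $f$ about a fixed point $e\in\M^n$. Throughout, $n,N\ge2$.

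\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_N$ be probability densities on $\M^n$. Let $X_1,\dots,X_N$ be independent with densities $f_i$, and let $Y_1,\dots,Y_N$ be independent with densities $f_i^\RE$. Let $g\colon(0,\infty)\to\R$ be non-constant with $g'$ completely monotone. Then
\begin{equation}\label{eq:main1}
 \E\, g\big(U_1([X])\big)\ \ge\ \E\, g\big(U_1([Y])\big),
\end{equation}
and, if the $f_i$ are bounded and the $Z_i$ are as above,
\begin{equation}\label{eq:main2}
 \E\, g\big(U_1([Y])\big)\ \ge\ \E\, g\big(U_1([Z])\big).
\end{equation}
Each inequality holds whenever both of its sides are finite.

Suppose that at least two of the $f_i$ are non-constant, which is automatic unless $\M^n=\SP^n$. Then equality holds in \eqref{eq:main1} if and only if there is one isometry $\gamma$ with $f_i=f_i^\RE\circ\gamma$ a.e.\ for all $i$. Equality holds in \eqref{eq:main2} if and only if each $f_i^\RE$ is the uniform density on a ball.
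\end{theorem}

The choice $g(t)=t$ gives \eqref{eq:HP}, now without a support hypothesis and with its equality cases. Other admissible choices are $-e^{-st}$ for $s>0$, $\log t$, and $t^p/p$ for $p\le1$, $p\ne0$. For uniform distributions we obtain the following.

\begin{corollary}\label{cor}
Let $K\subsetneq\M^n$ be compact with $\lambda_n(K)>0$. For $s>0$ and $-n(N-1)<p\le1$,
\[
 \E\, e^{-sU_1([K]_N)}\le \E\, e^{-sU_1([B_K]_N)},\qquad
 \big(\E\, U_1([K]_N)^p\big)^{1/p}\ge\big(\E\, U_1([B_K]_N)^p\big)^{1/p},
\]
where $p=0$ stands for the geometric mean. Equality in any one of these inequalities forces $K$ to be a ball, up to a null set.
\end{corollary}

On the sphere, $U_1(K)$ determines the volume of the polar set $K^*$. The same proof therefore extends the randomized Blaschke--Santal\'o inequality of \cite{HP} to all integer moments.

\begin{theorem}\label{thm:polar}
Let $f_1,\dots,f_N$ be bounded probability densities on $\SP^n$. For every integer $k\ge1$,
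\[
 \E\,\lambda_n([X]^*)^k\ \le\ \E\,\lambda_n([Y]^*)^k\ \le\ \E\,\lambda_n([Z]^*)^k,
\]
with the same cases of equality as in Theorem \ref{thm:main}.
\end{theorem}

In view of \eqref{eq:dom}, one would like Theorem \ref{thm:main} to hold for \emph{every} increasing function $g$. This is false, even for identically distributed uniform points in a smooth convex body.

\begin{theorem}\label{thm:counter}
For every sufficiently large $N$ there is a strictly convex body $K\subseteq\HY^3$ with smooth boundary such that
\[
 \max_{x_1,\dots,x_N\in K}U_1(\conv\{x_1,\dots,x_N\})\ <\ \max_{x_1,\dots,x_N\in B_K}U_1(\conv\{x_1,\dots,x_N\}).
\]
In particular, for some $t>0$,
\[
 \PR\big(U_1([K]_N)>t\big)=0<\PR\big(U_1([B_K]_N)>t\big),
\]
and the moment inequality of Corollary \ref{cor} is strictly reversed for all large $p$.
\end{theorem}

Thus the mean width version of Macbeath's theorem \cite{Macbeath} on inscribed polytopes also fails in $\HY^3$. For the remaining functionals $U_j$, including the volume $U_n$, not even the expectations can be compared. This is in contrast with the deterministic inequalities of \cite{WZ}.

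\begin{theorem}\label{thm:higher}
Let $2\le j\le n$, $N\ge j+1$ and $v>0$. The infimum of $\E\,U_j([K]_N)$ over convex bodies $K\subseteq\HY^n$ of volume $v$ is zero, while the value at a ball is positive.
\end{theorem}

We do not decide whether stochastic dominance for $U_1$ holds in $\SP^n$, or in $\HY^n$ for $n\neq3$. Nor do we decide whether balls minimize $\E\,U_j([K]_N)$ on the sphere when $j\ge2$.

Like \cite{GHS} and \cite{HP}, the proof of Theorem \ref{thm:main} uses two-point symmetrization, and it starts from a geometric observation in the proof of \cite[Proposition 4.1]{HP}. We show that, as a function of the signs recording which points are reflected, $-U_1$ has nonnegative Walsh coefficients apart from its constant term. This property passes to exponentials, as in Ginibre's proof of the Griffiths inequalities \cite{Ginibre}. The closest general rearrangement inequalities \cite{BS,Morpurgo,BH} concern kernels built from pairwise distances. Some special cases of our inequalities can be reached by earlier methods. In $\R^n$, \eqref{eq:main1} and \eqref{eq:main2} follow from \cite{PP17}. On the sphere, the first inequality of Theorem \ref{thm:polar}, and with it \eqref{eq:main1}, can also be derived from \cite{BS} by writing the $k$-th moment as an integral over $k$ additional points. The argument given here covers hyperbolic space as well, and it yields the equality cases.

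Theorem \ref{thm:counter} rests on a different mechanism. For a very large ball in $\HY^3$, maximizing $U_1$ over inscribed polytopes becomes a problem about point configurations on $\SP^2$, whose optimum is asymptotically hexagonal. Adding ripples to the boundary amounts to a conformal change of the metric on $\SP^2$. A triangular lattice does not fit a strongly curved metric, and we prove that the resulting loss exceeds all gains. The hexagonal bound is in the spirit of L.~Fejes T\'oth's theorem on sums of moments \cite{LFT} and its stability versions \cite{GFT,Gruber}. The passage from triangulations to a holomorphic limit follows an idea of Rodin and Sullivan \cite{RS}. All the estimates we need are proved below.

\section{Background material}

\subsection{Spaces of constant curvature}

We write $d$ for geodesic distance and $dx$ for $d\lambda_n(x)$. A \emph{hyperplane} is a complete totally geodesic hypersurface. The set of hyperplanes carries an isometry-invariant measure $\mu$, which we take to be a probability measure on the sphere. In the other cases its normalization is immaterial. We refer to \cite{Santalo} for invariant measures and Crofton's formula. The spherical convex hull of finitely many points is the intersection of $\SP^n$ with their positive hull.

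A hyperplane \emph{separates} a family of points if each of its open sides contains one of them. For $x=(x_1,\dots,x_N)\in(\M^n)^N$ put
\[
 F(x)=\mu\{M : M \text{ separates } x_1,\dots,x_N\}.
\]
Then $F(x)=U_1([x])$ whenever no two of the points are antipodal. The hyperplanes separating two points have measure proportional to the distance between the points. Hence $F$ is Lipschitz in each variable, and $F(x)\ge c\max_i d(x_1,x_i)$ with $c>0$. The polar of $K\subseteq\SP^n$ is
\[
 K^*=\{y\in\SP^n: y\cdot z\le0\text{ for all }z\in K\}.
\]
Since almost every non-separating hyperplane $y^\perp$ has $y$ or $-y$ in $[x]^*$,
\begin{equation}\label{eq:polar}
 1-F(x)=\frac{2\lambda_n([x]^*)}{\lambda_n(\SP^n)}.
\end{equation}

\subsection{Two-point symmetrization and rearrangements}

Let $H$ be a hyperplane, $\rho$ the reflection in $H$, and $H^+$ one of the open sides of $H$. The \emph{two-point symmetrization} $Tf$ of a function $f\ge0$ equals $\max\{f,f\circ\rho\}$ on $H^+$ and $\min\{f,f\circ\rho\}$ elsewhere. On $H^+$ we put
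\[
 f^\ev=f+f\circ\rho,\qquad f^\od=f-f\circ\rho,
\]
so that $(Tf)^\ev=f^\ev$ and $(Tf)^\od=|f^\od|$.

The function $f^\RE$ is the non-increasing function of $d(e,\cdot)$ that is equimeasurable with $f$. Thus $(Tf)^\RE=f^\RE$. We use the following form of a result of Baernstein and Taylor \cite{BT}; see \cite[Proposition 3.1]{HP} for all three geometries.

\begin{proposition}\label{prop:BT}
Let $\Psi\ge0$ be bounded and measurable on $(\M^n)^N$, and put $I(f_1,\dots,f_N)=\int\Psi(x)\prod_i f_i(x_i)\,dx$. Suppose that
\[
 I(f_1,\dots,f_N)\ge I(Tf_1,\dots,Tf_N)
\]
for all two-point symmetrizations $T$ and all bounded integrable $f_i\ge0$. Then $I(f_1,\dots,f_N)\ge I(f_1^\RE,\dots,f_N^\RE)$ for all such $f_i$.
\end{proposition}

Boundedness of the $f_i$ can be dropped from the conclusion by monotone convergence, because $\min\{f,k\}^\RE=\min\{f^\RE,k\}$.

\section{Auxiliary results}

\subsection{Reflecting a subset of the points}

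Fix $H^+$ and $x\in(H^+)^N$. For $\xi\in\{-1,1\}^N$, let $x^\xi$ be obtained from $x$ by reflecting the points $x_i$ with $\xi_i=-1$. For $A\subseteq[N]=\{1,\dots,N\}$ put $\xi_A=\prod_{i\in A}\xi_i$. Let $\delta_A(\xi)$ be $1$ if $\xi$ is constant on $A$ and $0$ otherwise, with $\delta_\emptyset=1$.

\begin{lemma}\label{lem:cut}
There are numbers $c$ and $\beta_A\ge0$, depending on $x$, such that $\beta_{[N]}>0$ and
\[
 F(x^\xi)=c-\sum_{A\subseteq[N]}\beta_A\,\delta_A(\xi)\qquad\text{for all }\xi.
\]
On the sphere one can take $c=1$.
\end{lemma}

\begin{proof}
On the sphere, let $\mathcal M_0$ be the set of all hyperplanes. Otherwise let it be the set of hyperplanes separating the $2N$ points $x_i,\rho x_i$. This set is $\rho$-invariant and has finite measure $c$. We discard the null set of hyperplanes through one of the $2N$ points.

Let $\nu_M(\xi)$ be $0$ if $M$ separates $x^\xi$ and $1$ otherwise. Since $\nu_{\rho M}(\xi)=\nu_M(-\xi)$,
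\[
 c-F(x^\xi)=\frac12\int_{\mathcal M_0}\big(\nu_M(\xi)+\nu_M(-\xi)\big)\,d\mu(M).
\]
Fix $M$, and let $A$ be the set of indices $i$ for which $M$ separates $x_i$ from $\rho x_i$.

As observed in \cite{HP}, the points $x_i$ with $i\in A$ all lie on the same side of $M$. Otherwise there are $i,j\in A$ such that $M$ has the segment $[x_i,\rho x_j]$ on one side and its mirror image $[\rho x_i,x_j]$ on the other. This is impossible, because the two segments have a common point in $H$.

We distinguish three cases.
\begin{itemize}
\item If $A=[N]$, then $\nu_M=\delta_{[N]}$.
\item If the points $x_i$, $i\notin A$, occupy both sides of $M$, then $\nu_M=0$.
\item If $A\neq[N]$ and these points lie on one side of $M$, there is a sign $\tau$ such that $\nu_M(\xi)=1$ exactly when $\xi_i=\tau$ for all $i\in A$. Then $\nu_M(\xi)+\nu_M(-\xi)$ equals $\delta_A(\xi)$ if $A\ne\emptyset$, and $2$ if $A=\emptyset$.
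\end{itemize}
In each case the integrand is a nonnegative multiple of $\delta_A$. All hyperplanes sufficiently close to $H$ belong to the first case, so $\beta_{[N]}>0$.
\end{proof}

We call $\psi$ a \emph{basic function} if it is one of
\[
 \psi_0(t)=t,\qquad \psi_s(t)=\frac{1-e^{-st}}{s}\quad(s>0),
\]
or, on the sphere, $\psi(t)=1-(1-t)^k$ with an integer $k\ge1$. Basic functions are nonnegative and Lipschitz on the range of $F$. Let $\mathcal A$ be the family of nonempty subsets of $[N]$ of even cardinality.

\begin{lemma}\label{lem:walsh}
For a basic function $\psi$ there are continuous functions $c_\emptyset$ and $c_A>0$, $A\in\mathcal A$, on $(H^+)^N$ such that
\[
 \psi\big(F(x^\xi)\big)=c_\emptyset(x)-\sum_{A\in\mathcal A}c_A(x)\,\xi_A .
\]
\end{lemma}

\begin{proof}
For $A\neq\emptyset$ we have $\delta_A(\xi)=2^{1-|A|}\sum\xi_B$, the sum extending over the even subsets $B\subseteq A$. By Lemma \ref{lem:cut}, the function $V(\xi)=c-F(x^\xi)$ is therefore a linear combination of the $\xi_B$ with $|B|$ even, in which every such $\xi_B$ has a positive coefficient. Since $\xi_B\xi_{B'}=\xi_{B\triangle B'}$, the same is true of $V^k$ for $k\ge1$.

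For each basic function, $\psi(c-V)$ is a constant minus a convergent series $\sum_{k\ge1}a_kV^k$ with $a_k\ge0$, not all zero. This gives the expansion. Its coefficients are continuous in $x$ because $F$ is.
\end{proof}

\subsection{Recognizing radial symmetry}

The next lemma will settle the equality cases. Arguments of this kind are standard in the theory of two-point symmetrization; compare \cite{BroSol,BS}.

\begin{lemma}\label{lem:radial}
Let $f_1,\dots,f_N$ be probability densities, with $f_1$ and $f_2$ non-constant. Suppose that for every $H^+$ and all $i\ne j$,
\[
 f_i^\od(x)f_j^\od(y)\ge0\qquad\text{for almost all }(x,y)\in H^+\times H^+.
\]
Then there is a point $o$ such that each $f_i$ agrees a.e.\ with a non-increasing function of $d(o,\cdot)$.
\end{lemma}

\begin{proof}
We first claim that, for a non-constant density $f$, the hyperplanes with $f\circ\rho\ne f$ are dense. Suppose instead that $f$ is symmetric about all hyperplanes near some $H_0$, with reflection $\rho_0$. The average $u_r(x)$ of $f$ over the ball of radius $r$ about $x$ is continuous and has the same symmetries. If $x\notin H_0$ and $y$ is near $\rho_0x$, then the bisector of $x$ and $y$ is near $H_0$, so $u_r(y)=u_r(x)$. Thus $u_r$ is locally constant off $H_0$, and hence constant. Letting $r\to0$ shows that $f$ is constant, which proves the claim.

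Whenever $f_2\circ\rho\ne f_2$, the hypothesis shows that $f_1^\od$ does not change sign on $H^+$. Since $f_1\circ\rho$ depends continuously on $H$ in $L^1$, the claim extends this to every $H$.

The function $u(y)=\int e^{-d(y,x)}f_1(x)\,dx$ is continuous and vanishes at infinity, so it attains its maximum at some point $o$. If $o\in H^+$, then
\[
 0\le u(o)-u(\rho o)=\int_{H^+}\big(e^{-d(o,x)}-e^{-d(o,\rho x)}\big)f_1^\od(x)\,dx .
\]
The bracket is positive, so $f_1^\od\ge0$. By hypothesis, $f_j^\od\ge0$ for all $j$ whenever $o\in H^+$ and $f_1\circ\rho\ne f_1$. By the claim and continuity, this holds whenever $o\in H^+$.

Finally, let $x,y$ be Lebesgue points of $f_j$ with $d(o,x)<d(o,y)$. Taking $H$ to be their bisector gives $f_j(x)\ge f_j(y)$, and the lemma follows.
\end{proof}

\section{Proof of main theorem}

We first treat a basic function $\psi$. For $f=(f_1,\dots,f_N)$ write
\[
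 I(f)=\int_{(\M^n)^N}\psi(F(x))\prod_{i=1}^Nf_i(x_i)\,dx\ \in[0,\infty].
\]
The tuples $Tf$ and $f^\RE$ are formed componentwise.

\begin{proposition}\label{prop:rearr}
For probability densities $f_i$ we have $I(f)\ge I(f^\RE)$. If $I(f)=I(f^\RE)<\infty$ and two of the $f_i$ are non-constant, then there is an isometry $\gamma$ with $f_i=f_i^\RE\circ\gamma$ a.e.\ for all $i$.
\end{proposition}

\begin{proof}
Fix $H^+$ and write $I(f)$ as an integral over $(H^+)^N$ by summing over the $2^N$ reflected tuples. By Lemma \ref{lem:walsh}, the integrand is
\[
 c_\emptyset(x)\prod_{i}f_i^\ev(x_i)-\sum_{A\in\mathcal A}c_A(x)\prod_{i\in A}f_i^\od(x_i)\prod_{i\notin A}f_i^\ev(x_i).
\]
Passing to $Tf$ replaces $f_i^\od$ by $|f_i^\od|$. Hence
\begin{equation}\label{eq:identity}
 I(f)=I(Tf)+\sum_{A\in\mathcal A}\int_{(H^+)^N}c_A
 \Big(\prod_{i\in A}|f_i^\od|-\prod_{i\in A}f_i^\od\Big)\prod_{i\notin A}f_i^\ev\,dx .
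\end{equation}
All terms are nonnegative, so $I(f)\ge I(Tf)$; this does not use the normalization of the $f_i$. If $\psi\ne\psi_0$, then $\psi\circ F$ is bounded, and Proposition \ref{prop:BT} gives $I(f)\ge I(f^\RE)$. The case $\psi_0$ follows by monotone convergence, since $\psi_s\uparrow\psi_0$ as $s\downarrow0$.

Suppose that $I(f)=I(f^\RE)<\infty$. For every $T$ we have
\[
 I(f)\ge I(Tf)\ge I((Tf)^\RE)=I(f^\RE),
\]
so every integral in \eqref{eq:identity} vanishes. Take $A=\{i,j\}$ and use $c_A>0$ and $\int_{H^+}f_k^\ev=1$. We obtain the hypothesis of Lemma \ref{lem:radial}, and any isometry $\gamma$ with $\gamma o=e$ has the required property.
\end{proof}

\begin{proposition}\label{prop:balls}
Let $f_i=f_i^\RE$ be bounded probability densities with $I(f)<\infty$. Let $b_i$ be the uniform density on the ball $B_i$ about $e$ of volume $1/\|f_i\|_\infty$. Then $I(f)\ge I(b)$. If two of the $f_i$ are non-constant, then equality holds only if $f_i=b_i$ a.e.\ for all $i$.
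\end{proposition}

\begin{proof}
Put
\[
 \Phi(x_1)=\int\psi\big(F(x_1,x_2,\dots,x_N)\big)\prod_{i\ge2}f_i(x_i)\,dx_2\cdots dx_N .
\]
This function is finite somewhere, hence everywhere by the Lipschitz property, and it depends only on $d(e,x_1)$.

Let $d(e,x_1)<d(e,y_1)$. Let $H$ be the bisector of $x_1$ and $y_1$, and let $H^+$ be the side containing $x_1$ and $e$. Then $f_i^\od\ge0$ for all $i$, and Lemma \ref{lem:walsh} gives
\[
 \Phi(y_1)-\Phi(x_1)=2\sum_{1\in A\in\mathcal A}\int_{(H^+)^{N-1}}c_A\prod_{i\in A\setminus\{1\}}f_i^\od\prod_{i\notin A}f_i^\ev\;dx_2\cdots dx_N\ \ge\ 0 .
\]
If some $f_j$ with $j\ge2$ is non-constant, then one of its level sets is a ball about $e$ that is neither null nor of full measure. Such a ball is not $\rho$-invariant, so the term $A=\{1,j\}$ is positive. Thus $\Phi$ increases with the distance from $e$, and it does so strictly in this case.

If $B_1$ is the whole sphere, then $f_1=b_1$. Otherwise let $\Phi_0$ be the value of $\Phi$ on $\partial B_1$. Then
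\[
 I(f)-I(b_1,f_2,\dots,f_N)=\int(\Phi-\Phi_0)(f_1-b_1)\,dx\ \ge\ 0,
\]
because both factors are nonpositive on $B_1$ and nonnegative outside it. If $\Phi$ is strictly increasing, equality forces $f_1=b_1$ a.e. We now repeat the argument for $i=2,\dots,N$, noting that $b_i$ is non-constant whenever $f_i$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Bernstein's theorem \cite[Chapter IV]{Widder}, $g'(t)=\int_{[0,\infty)}e^{-st}\,d\nu(s)$ for a nonzero positive measure $\nu$. Hence
\[
 g(t)=g(1)+\int_{[0,\infty)}\big(\psi_s(t)-\psi_s(1)\big)\,d\nu(s),
\]
and the integrand has the sign of $t-1$. Write $I_s$ for the functional $I$ formed with $\psi_s$. If $g(F(X))$ is integrable, Fubini's theorem gives
\[
 \E\,g(F(X))=g(1)+\int_{[0,\infty)}\big(I_s(f)-\psi_s(1)\big)\,d\nu(s),
\]
with $I_s(f)<\infty$ for $\nu$-almost every $s$. The same holds for $Y$ and $Z$.

Propositions \ref{prop:rearr} and \ref{prop:balls} now give \eqref{eq:main1} and \eqref{eq:main2}. Equality in either of them implies equality, with finite values, for at least one $s$. The equality statements of the two propositions then apply. The converse implications follow from the isometry invariance of $F$.
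\end{proof}

For Corollary \ref{cor}, it only remains to check that the moments are finite. This follows from $\PR(F(X)\le t)\le Ct^{n(N-1)}$, which is a consequence of $F(x)\ge c\max_i d(x_1,x_i)$. Theorem \ref{thm:polar} follows from \eqref{eq:polar} and the two propositions with $\psi(t)=1-(1-t)^k$.

\section{Counterexamples in hyperbolic space}

In Sections \ref{sec:reduction}--\ref{sec:end} we prove Theorem \ref{thm:counter}. There the letters $c,C$ and the symbol $O(\cdot)$ refer to positive absolute constants, unless stated otherwise. We write $d\theta$ and $|\cdot|$ for the area measure on $\SP^2$.

\subsection{Reduction to a problem on the sphere at infinity}\label{sec:reduction}

We use the Klein model of $\HY^3$, in which the point at distance $r$ from the origin in direction $u\in\SP^2$ is $(\tanh r)u$. The planes are the sets $\{x: x\cdot\theta=y\}$ with $\theta\in\SP^2$ and $0<y<1$, and we normalize $d\mu=(1-y^2)^{-2}\,dy\,d\theta$. Put $G(y)=0$ for $y\le0$, and
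\[
 G(y)=\int_0^y\frac{dz}{(1-z^2)^2}=\frac{d}{dy}\Big(\frac y2\artanh y\Big)\qquad(0\le y<1).
\]
Then
\begin{equation}\label{eq:klein}
 U_1([x])\le\int_{\SP^2}\max_iG(\theta\cdot x_i)\,d\theta,\qquad
 \int_{\SP^2}G\big((\tanh r)\,\theta\cdot u\big)\,d\theta=\pi r,
\end{equation}
with equality in the first relation if $[x]$ contains the origin.

For $u\in(\SP^2)^N$ and a smooth function $\varphi$ on $\SP^2$, define
\begin{align*}
 Q(u)&=\int_{\SP^2}\Big(\sum_iG(\theta\cdot u_i)-\max_iG(\theta\cdot u_i)\Big)\,d\theta,\\
 E_\varphi(u)&=2\pi\sum_i\varphi(u_i)-2Q(u).
\end{align*}

\begin{lemma}\label{lem:reduction}
Suppose that $\int_{\SP^2}e^{2\varphi}\,d\theta=4\pi$, and that $E_0(v)>\sup_uE_\varphi(u)$ for some $v\in(\SP^2)^N$ whose Euclidean convex hull contains the origin. Then for large $R$ the body
\[
 K_R=\{(\tanh r)u: u\in\SP^2,\ 0\le r\le R+\varphi(u)\}
\]
has the properties stated in Theorem \ref{thm:counter}.
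\end{lemma}

\begin{proof}
Let $R\to\infty$, with $N$ and $\varphi$ fixed. The radial function $\tanh(R+\varphi)$ tends to $1$ in $C^2$, so $K_R$ is eventually smooth and strictly convex. Its volume is
\[
 \int_{\SP^2}\int_0^{R+\varphi(u)}\sinh^2r\,dr\,du=\frac\pi2e^{2R}+o(e^{2R}).
\]
Hence the ball of equal volume has radius $R'=R+o(1)$.

The sum of nonnegative numbers minus their maximum is non-decreasing in each of them. So by \eqref{eq:klein}, the convex hull of the points $(\tanh R')v_i$ satisfies
\[
 U_1\ge\pi NR'-Q(v)=\pi NR+\tfrac12E_0(v)+o(1).
\]

Now let $x_1,\dots,x_N\in K_R$ maximize $U_1([x])$. Each $x_i$ lies on a segment from the origin to a boundary point $y_i=\tanh(R+\varphi(u_i))u_i$. By \eqref{eq:klein},
\[
 U_1([x])-\pi NR\le\pi\sum_i\varphi(u_i)-\int_{\SP^2}\Big(\sum_iG(\theta\cdot y_i)-\max_iG(\theta\cdot y_i)\Big)d\theta .
\]
Along any sequence $R\to\infty$ for which the $u_i$ converge, Fatou's lemma bounds the upper limit of the right side by $\frac12\sup E_\varphi$. This proves the strict inequality between the maxima. The other assertions of Theorem \ref{thm:counter} follow from it by the continuity of $F$.
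\end{proof}

If two of the $u_i$ coincide, then $Q(u)=\infty$, since $G(\theta\cdot u_i)$ is not integrable. For distinct points, let $V_i\subseteq\SP^2$ be the Voronoi cell of $u_i$. Let $r_i(\alpha)$ be the distance from $u_i$ to $\partial V_i$ in the unit tangent direction $e_\alpha$, $\alpha\in\R/2\pi\mathbb Z$. Then $Q(u)=\sum_i\int_{\SP^2\setminus V_i}G(\theta\cdot u_i)\,d\theta$, and polar coordinates give
\begin{equation}\label{eq:E}
 E_\varphi(u)=\sum_i\int_0^{2\pi}\big(\varphi(u_i)-q(r_i(\alpha))\big)\,d\alpha .
\end{equation}
Here $q(r)=\cos r\,\artanh(\cos r)$ for $r\le\pi/2$, and $q(r)=0$ for $r\ge\pi/2$. Using $\artanh(\cos r)=\log\cot(r/2)$ and $G(y)\le y/(1-y^2)$, we get
\begin{equation}\label{eq:q}
 -q(r)=\log\frac r2+O(r),\qquad -q'(r)\le2\cot r\qquad\Big(0<r<\frac\pi2\Big).
\end{equation}

Call $u$ \emph{generic} if $N\ge4$, the points are distinct, and no four of them lie on a circle. By \eqref{eq:E}, $E_\varphi$ is continuous on tuples of distinct points, so its supremum may be taken over generic tuples. The Voronoi diagram of a generic tuple is dual to a simplicial $3$-polytope. Its cells therefore have $6N-12$ sides in total, and three cells meet at each vertex.

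\subsection{An inequality for one side of a cell}

Put
\[
 \ell(t)=\log t-\frac{t^2}2,\qquad t_+=\Big(\frac{2\pi}{3\sqrt3}\Big)^{1/2},\qquad p_0=\frac{\sqrt3}2\,t_+,\qquad a=\ell(t_+).
\]
The regular hexagon with inradius $p_0\approx0.952$ has circumradius $t_+\approx1.100$ and area $\pi$. The set $\{\ell>a\}$ is an interval $(t_-,t_+)$. It contains $p_0$, because
\[
 \ell(p_0)-a=\log\frac{\sqrt3}2+\frac{\pi}{12\sqrt3}>0 .
\]
For $p\in(0,\infty]$, let $\tau_p(\alpha)=\min\{4,p/\cos\alpha\}$ if $\cos\alpha>0$, and $\tau_p(\alpha)=4$ otherwise. Let $I_0=[-\pi/6,\pi/6]$. For an arc $I\subseteq\R/2\pi\mathbb Z$ of length $|I|\le\pi$, put
\[
 S(p,I)=\int_I\big(\ell(\tau_p(\alpha))-a\big)\,d\alpha,\qquad
 \sigma(p,I)=\min\{1,\ |p-p_0|+|I\triangle I_0|\},
\]
and let $\kappa=S(p_0,I_0)>0$.

\begin{lemma}\label{lem:side}
There is a constant $b_0$ such that, for all $p$ and $I$,
\[
 S(p,I)\le\kappa-c\,\sigma(p,I)^2,\qquad
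 \Big|\int_I\big(\tau_p(\alpha)^3-b_0\big)(\cos\alpha,\sin\alpha)\,d\alpha\Big|\le C\sigma(p,I).
\]
\end{lemma}

\begin{proof}
For $p<t_+$, let $\gamma=\arccos(p/t_+)$ and $J(p)=S(p,[-\gamma,\gamma])$. The integrand vanishes at $\pm\gamma$, so
\[
 J'(p)=\frac{2\gamma}p-2p\tan\gamma=\frac{\sin2\gamma}{p}\Big(\frac{2\gamma}{\sin2\gamma}-t_+^2\Big).
\]
The last factor has a positive derivative in $\gamma$ and vanishes at $\gamma=\pi/6$, that is, at $p=p_0$. Hence $J$ increases on $(0,p_0]$ and decreases on $[p_0,t_+)$, with $J(p_0)=\kappa$ and $J''(p_0)<0$. We consider three ranges of $p$.

If $p\ge t_+$, then $S(p,I)\le0<\kappa$.

If $p<t_-$, the integrand is positive on two symmetric intervals. Note that $I\cap(-\pi/2,\pi/2)$ is connected. If $I$ meets both intervals, it therefore contains the gap between them, and $S(p,I)\le J(p)\le J(t_-)$. Otherwise
\[
 S(p,I)\le\int_{t_-}^{t_+}\big(\ell(t)-a\big)\frac{p\,dt}{t\sqrt{t^2-p^2}}\le\frac12J(t_-),
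\]
since the integral increases with $p$. In both cases $S(p,I)\le J(t_-)<\kappa$.

If $t_-\le p<t_+$, the integrand is nonnegative on $[-\gamma,\gamma]$ and negative elsewhere. Thus
\[
 \kappa-S(p,I)=\big(\kappa-J(p)\big)+\int_{I\triangle[-\gamma,\gamma]}|\ell(\tau_p(\alpha))-a|\,d\alpha .
\]
The first term is at least $c(p-p_0)^2$, which suffices unless $p$ lies in a small fixed neighborhood of $p_0$. In that neighborhood, $\pm\gamma$ are the only zeros of the integrand, and they are simple. So the integrand is at least $c$ times the distance from $\alpha$ to $\{\pm\gamma\}$, and the integral is at least $c\,|I\triangle[-\gamma,\gamma]|^2$. Since $|\gamma-\pi/6|\le C|p-p_0|$, the first inequality follows.

For the second inequality, choose $b_0$ so that the integral vanishes for $(p,I)=(p_0,I_0)$. This is possible because the second component vanishes by symmetry. The estimate then follows from $\tau_p\le4$ and from $|\tau_p-\tau_{p_0}|\le C|p-p_0|$ on $I_0$.
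\end{proof}

\subsection{An upper bound for a rippled metric}

Let $\eps>0$ be small, let $0<h\le\eps^2$, and put $m=\eps/h\ge1/\eps$. Think of $h$ as the spacing of the points and of $1/m$ as the wavelength of the ripples. Define $\varphi$ by
\[
 e^{2\varphi(\theta)}=w(\theta)=1+\tfrac12\sin(m\theta_3).
\]
Then $\frac12\le w\le\frac32$ and $\int w\,d\theta=4\pi$. Along unit speed geodesics, $|w'|\le m$ and $|w''|\le m^2$.

Let $u$ be generic, and consider the side that $V_i$ shares with $V_j$. Measure $\alpha$ from the direction of $u_j$. The side is seen from $u_i$ in an arc $I$ of length at most $\pi$, on which
\[
 \cot r_i(\alpha)=\cot\big(\tfrac12d(u_i,u_j)\big)\cos\alpha .
\]
We attach to this side the pair $(p,I)$, where $p=h^{-1}e^{\varphi(u_i)}\tan(\frac12d(u_i,u_j))$. Let $\sigma_i^2$ be the sum of $\sigma(p,I)^2$ over the sides of $V_i$. Let $W$ be the set of points of $\SP^2$ at distance greater than $6h$ from every $u_i$. Put
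\[
 D=\sum_i\sigma_i^2+\frac{|W|}{h^2},\qquad
 \Lambda=\frac{4\pi}{h^2}+N\Big(2\pi\log\frac h2+2\pi a+6\kappa\Big).
\]

\begin{lemma}\label{lem:upper}
For every generic $u$ we have $E_\varphi(u)\le\Lambda+C\eps^2N-cD$.
\end{lemma}

\begin{proof}
Set
\[
 L_i(r,\alpha)=\varphi(u_i)-q(r)-\log\frac h2-\frac1{h^2}\int_0^rw\big(\exp_{u_i}(se_\alpha)\big)\sin s\,ds .
\]
The cells tile the sphere and $\int w\,d\theta=4\pi$, so \eqref{eq:E} gives
\begin{equation}\label{eq:L}
 E_\varphi(u)=\frac{4\pi}{h^2}+2\pi N\log\frac h2+\sum_i\int_0^{2\pi}L_i(r_i(\alpha),\alpha)\,d\alpha .
\end{equation}
Fix $i$. Define $r_*\in[3h,6h]$ by $e^{\varphi(u_i)}\tan r_*=4h$, and put
\[
 t=h^{-1}e^{\varphi(u_i)}\tan\big(\min\{r,r_*\}\big).
\]
For $r\le r_*$, a Taylor expansion of $w$ and \eqref{eq:q} give
\[
 L_i(r,\alpha)=\ell(t)-t^3\,b_i\cdot e_\alpha+O(\eps^2),\qquad
 b_i=\frac{h\nabla w(u_i)}{3w(u_i)^{3/2}}=O(\eps).
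\]
Here we used $mh=\eps$ and $h\le\eps^2$. For $r_*\le r<\pi/2$ we have $\sin r\tan r\ge r^2\ge9h^2$, so
\[
 \partial_rL_i\le2\cot r-\frac{\sin r}{2h^2}\le-\frac{\sin r}{4h^2}.
\]
The final bound also holds for $r>\pi/2$, where $q=0$. Thus, for all $r$,
\[
 L_i(r,\alpha)\le\ell(t)-t^3\,b_i\cdot e_\alpha+C\eps^2-\frac1{4h^2}\int_{r_*}^{\max\{r,r_*\}}\sin s\,ds .
\]

We insert $r=r_i(\alpha)$, so that $t=\tau_p(\alpha)$ on each side. We then integrate over $\alpha$ and sum over $i$. The last term contributes at most $-|W|/(4h^2)$. There are at most $6N$ sides, so by Lemma \ref{lem:side} the first term contributes at most
\[
 2\pi aN+6\kappa N-c\sum_i\sigma_i^2 .
\]
Since $\int_0^{2\pi}e_\alpha\,d\alpha=0$, we may replace $t^3$ by $t^3-b_0$ in the second term. By Lemma \ref{lem:side}, each side then contributes at most $C\eps\sigma(p,I)\le\frac c2\sigma(p,I)^2+C'\eps^2$. Adding these estimates proves the lemma.
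\end{proof}

\subsection{The cost of curvature}

For $N$ of order $h^{-2}$, the error term $C\eps^2N$ in Lemma \ref{lem:upper} is of order $m^2$. We show that $D$ is much larger.

\begin{lemma}\label{lem:frustration}
For each $A>0$ there is $\eps_0>0$ such that $D\ge Am^2$ whenever $\eps\le\eps_0$, $h\le\eps^2$ and $u$ is generic.
\end{lemma}

\begin{proof}
If the points lie in a closed hemisphere, then $|W|\ge\pi$ and $D\ge\pi m^2/\eps^2$, which is enough. So assume that they do not. The radial projection of the boundary of their Euclidean convex hull is then a geodesic triangulation of $\SP^2$, the Delaunay triangulation, which is dual to the Voronoi diagram. For a cap $\Delta$ put
\[
 D(\Delta)=\sum_{u_i\in\Delta}\sigma_i^2+\frac{|W\cap\Delta|}{h^2}.
\]

\smallskip
\noindent\emph{Claim.} There is an absolute constant $\eta>0$ with the following property. For each $\beta\in(0,1)$, if $\eps$ is small enough in terms of $\beta$, then $D(\Delta)\ge\eta$ for every cap $\Delta$ of radius $\beta/m$ whose center $\theta$ satisfies $|\theta_3|\le\frac12$.
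\smallskip

There are at least $cm^2/\beta^2$ disjoint caps of this kind. The lemma therefore follows from the claim on choosing $\beta$ with $c\eta/\beta^2\ge A$.

To prove the claim, let $\eta<1$ be a small absolute constant and fix $\beta$. Suppose that $D(\Delta)<\eta$ along a sequence of parameters, tuples and caps with $\eps\to0$. Note that $m\to\infty$ and $hm\to0$ along this sequence.

\smallskip
\noindent\emph{Step 1: the triangulation is locally hexagonal.}
If $u_i\in\Delta$, then $\sigma_i<\sqrt\eta$. Every side of $V_i$ is thus seen in an arc of length $\pi/3+O(\sigma_i)$, and so there are exactly six sides. The six neighbors of $u_i$ lie at distances
\[
 2p_0h\,w(u_i)^{-1/2}\big(1+O(\sigma_i+\eps)\big),
\]
and consecutive directions to them make angles $\pi/3+O(\sigma_i)$. So $u_i$ belongs to exactly six Delaunay triangles. They are nearly equilateral, and since $2\sqrt2\,p_0<3$ they have diameter at most $3h$.

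Let $\Delta'$ be the concentric cap of half the radius. Some $u_i$ lies within $7h$ of the center, since otherwise $W\cap\Delta$ would contain a cap of radius $h$. If a triangle meets $\Delta'$ and has one vertex in $\Delta$, then it has diameter at most $3h$, so all its vertices lie in $\Delta$. Since $\Delta'$ is connected, it follows that every triangle meeting $\Delta'$ has all its vertices in $\Delta$.

\smallskip
\noindent\emph{Step 2: a developing map.}
Apply the gnomonic projection at the center of $\Delta$ and dilate by $m$. The image of $\Delta'$ contains the disc $\Omega=\{z\in\C:|z|<\beta/2\}$, and the Delaunay triangles become straight triangles. The sides of a triangle with vertex $u_i\in\Delta$ now have lengths
\[
 2p_0\eps\,w(u_i)^{-1/2}\big(1+O(\sigma_i+\eps)\big).
\]
Choose the real axis along the gradient of $\theta_3$. After passing to a subsequence, $w$ converges uniformly on $\Omega$ to
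\[
 w_\infty(z)=1+\tfrac12\sin(\omega+\lambda\operatorname{Re}z)
\]
for some $\omega\in\R$ and $\lambda\in[\sqrt3/2,1]$.

There is a continuous map $\zeta\colon\Omega\to\C$ with $\zeta(0)=0$ which, on each triangle, is the restriction of an orientation-preserving affine map onto an equilateral triangle of side $2p_0\eps$. Indeed, define it on one triangle and continue it across edges. Six equilateral triangles close up around each vertex, and $\Omega$ is simply connected, so the continuation is single-valued.

On a triangle with vertex $u_i$, the function $w$ varies by $O(\eps)$. The differential $d\zeta$ therefore equals $w^{1/2}$ times a rotation, up to an error $O(\sigma_i+\eps)$. In particular, the maps $\zeta$ are uniformly Lipschitz. Each triangle has area $O(\eps^2)$, so
\begin{equation}\label{eq:conf}
 \int_\Omega\big(|\partial_{\bar z}\zeta|^2+|\det d\zeta-w|^2\big)\le C\eps^2\Big(1+\sum_{u_i\in\Delta}\sigma_i^2\Big)\longrightarrow0 .
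\end{equation}

\smallskip
\noindent\emph{Step 3: the limit.}
Along a further subsequence, $\zeta$ converges uniformly to a map $\zeta_\infty$, and its derivatives converge weakly. By \eqref{eq:conf} and Weyl's lemma, $\zeta_\infty$ is holomorphic. The identity
\[
 \det d\zeta=\partial_1(\zeta^1\partial_2\zeta^2)-\partial_2(\zeta^1\partial_1\zeta^2)
\]
shows that the Jacobians converge to $|\zeta_\infty'|^2$ in the sense of distributions. Hence $|\zeta_\infty'|^2=w_\infty$ by \eqref{eq:conf}, and $\log w_\infty$ is harmonic on $\Omega$.

A harmonic function of $\operatorname{Re}z$ alone is affine. But $\log w_\infty$ is a non-constant, periodic, real analytic function of $\operatorname{Re}z$, so it is not affine on any interval. This contradiction proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}\label{sec:end}

It remains to show that on the round sphere the value $\Lambda$ is nearly attained.

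\begin{lemma}\label{lem:lower}
Let $\delta>0$ be small, let $N$ be large enough in terms of $\delta$, and define $h$ by $Nh^2=4(1+\delta)$. Then there is $v\in(\SP^2)^N$, whose Euclidean convex hull contains the origin, with $E_0(v)\ge\Lambda-C\delta N$.
\end{lemma}

\begin{proof}
By Vitali's covering theorem, there are finitely many disjoint closed caps of radius at most $\delta$ that cover $\SP^2$ up to area $\delta^2$. Fill each cap with the image of a triangular lattice of spacing $2p_0h$ under the exponential map at its center. This map distorts distances by a factor $1+O(\delta^2)$. For small $h$ the resulting set is $\frac32h$-separated, and we extend it to a maximal $\frac32h$-separated set.

Since $t_+<\frac32$, no new point lies in a cap at distance more than $3h$ from its boundary. The lattice cells have area $\pi h^2$, so for small $h$ we now have $4h^{-2}(1+O(\delta^2))$ points. This number lies between $N-5\delta h^{-2}$ and $N$. Place the missing points at distance $h/2$ from distinct existing points, and call the resulting tuple $v$.

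All cells of $v$ satisfy $h/4\le r_i(\alpha)\le3h/2$. In particular, the convex hull of $v$ contains the origin. For all but $O(\delta N)$ cells, $r_i/h$ differs by $O(\delta)$ from the radial function of a regular hexagon with inradius $p_0$.

Formula \eqref{eq:L} also holds with $\varphi=0$ and $w=1$, and then $L_i=\ell(r_i/h)+O(h)$. Hence $\int L_i\,d\alpha=2\pi a+6\kappa+O(\delta)$ for the nearly regular cells, and $\int L_i\,d\alpha=O(1)$ for the others. Summing over $i$ gives the lemma.
\end{proof}

Let $Nh^2=4(1+\delta)\le8$. By Lemmas \ref{lem:upper} and \ref{lem:frustration} with $A$ a sufficiently large constant, we can fix $\eps>0$ such that
\[
 \sup_uE_\varphi(u)\le\Lambda+(8C-cA)m^2\le\Lambda-\frac{\eps^2}{h^2}\qquad\text{whenever }h\le\eps^2 .
\]
Next fix $\delta$ so small that the error in Lemma \ref{lem:lower} satisfies $C\delta N\le8C\delta/h^2<\eps^2/h^2$. For all sufficiently large $N$ we then have $h\le\eps^2$ and $E_0(v)>\sup_uE_\varphi(u)$. Lemma \ref{lem:reduction} completes the proof. \qed

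\subsection{Proof of Theorem \ref{thm:higher}}

For small $\delta>0$, let $K_\delta$ be the closed $\delta$-neighborhood of a segment of a geodesic $\Gamma$, with the length chosen so that $\lambda_n(K_\delta)=v$. Neighborhoods of convex sets in $\HY^n$ are convex, so $K_\delta$ is a convex body. We show that $U_j([x])\le C\delta$ for all $x\in K_\delta^N$, with $C$ depending only on $n$, $j$ and $N$.

First, for $k\ge2$, the volume of a $k$-dimensional hyperbolic cone is at most the $(k-1)$-dimensional volume of its base. To see this, use polar coordinates $(r,u)$ about the apex. We have $\int_0^r\sinh^{k-1}s\,ds\le\sinh^{k-1}r$, and the area element of the base is at least $\sinh^{k-1}r\,du$.

Now take a triangle with vertices in $K_\delta$, and order the vertices by their orthogonal projections to $\Gamma$. Let $z$ be the middle one. The opposite side lies in $K_\delta$ and contains a point $y$ with the same projection as $z$, so $d(y,z)\le2\delta$. The triangle is the union of two cones over $[y,z]$, and thus has area at most $4\delta$. By induction on $k$, every $k$-simplex with vertices in $K_\delta$ and $k\ge2$ has $k$-dimensional volume at most $4\delta$.

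If an $(n-j)$-plane meets $[x]$, then an extreme point of the intersection lies in a face of $[x]$ of dimension at most $j$. By Carath\'eodory's theorem, the plane meets the convex hull of some $j+1$ of the points. By Crofton's formula, the measure of the $(n-j)$-planes meeting such a simplex is a constant multiple of its $j$-dimensional volume. Summing over the $\binom N{j+1}$ simplices gives $U_j([x])\le C\delta$, and we let $\delta\to0$.

For a ball $B$, the polytope $[B]_N$ almost surely contains a non-degenerate $j$-simplex, so $\E\,U_j([B]_N)>0$. \qed

\end{document}
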